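\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\dd}{\partial^h}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bijective coarse equivalence beyond expanders]{Bijective coarse equivalence beyond expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

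\begin{abstract}
Baudier, Braga, Farah, Vignati and Willett proved that a coarse equivalence between expanders is close to a bijection as soon as it respects the cardinalities of the components. We determine all uniformly locally finite target spaces for which this criterion is valid. Among coarse disjoint unions of connected graphs, they are exactly the expanders. For vertex-transitive domains, we show that the criterion also holds, with no expansion assumption, when the target is a box space of a non-elementary hyperbolic group, or of a group of type $F_{k+1}$ with nonzero $k$-th $\ell^2$-Betti number. For such a box space, the coarse geometry and the cardinalities determine the bijective coarse geometry if and only if the box space is an expander.
\end{abstract}

\maketitle

\section{Introduction}

A coarse equivalence may merge some points and miss others. We study when this can be repaired by a bounded perturbation. Two maps into a metric space are \emph{close} if their pointwise distance is bounded. A map is \emph{coarse} if it sends uniformly bounded families of sets to uniformly bounded families. A coarse map is a \emph{coarse equivalence} if it has an inverse up to closeness which is also coarse. Our spaces are \emph{uniformly locally finite} (u.l.f.), that is, balls of any given radius have bounded cardinality. For a subset $A$ of such a space, $N_s(A)$ is its closed $s$-neighborhood and $\partial_sA=N_s(A)\setminus A$.

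Nekrashevych and Whyte showed that every coarse equivalence between non-amenable u.l.f.\ spaces is close to a bijection (see \cite{Whyte} and \cite[Theorem 1.1]{BBFVW}). In the amenable case there are obstructions: Burago and Kleiner \cite{BK} and McMullen \cite{McM} found nets in the plane which are not bijectively coarsely equivalent. We are mostly interested in the following amenable spaces. A \emph{graph space} is a disjoint union $Y=\bigsqcup_nY_n$ of finite connected graphs of uniformly bounded degree with $|Y_n|\to\infty$. It carries any metric which extends the path metrics and satisfies $d(Y_n,Y\setminus Y_n)\to\infty$. It is an \emph{expander} if there is $h>0$ such that $|\partial A|\geq h|A|$ whenever $A\subseteq Y_n$ and $|A|\leq|Y_n|/2$. Here $\partial A$ is the outer vertex boundary in $Y_n$.

Our starting point is the main theorem of Baudier, Braga, Farah, Vignati and Willett.

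\begin{theorem}[{\cite[Theorem 1.2]{BBFVW}}]\label{ThmSource}
A coarse equivalence $f\colon X\to Y$ between expanders is close to a bijective coarse equivalence if and only if the following holds.
\begin{enumerate}
\item[$(\star)$] For some bijection $i\colon N\to M$ between cofinite subsets of $\N$, we have $f(X_n)\subseteq Y_{i(n)}$ and $|X_n|=|Y_{i(n)}|$ for all $n\in N$, and $\sum_{n\notin N}|X_n|=\sum_{n\notin M}|Y_n|$.
\end{enumerate}
\end{theorem}

They left open whether this can fail for general graph spaces. Our first result finds the exact range of the criterion, among all u.l.f.\ spaces. The \emph{$r$-components} of $Y$ are the classes of the equivalence relation generated by $d(y,y')\leq r$. We call $f\colon X\to Y$ \emph{balanced} if there is $r>0$ such that $|f^{-1}(K)|=|K|$ for every finite $r$-component $K$ of $Y$. A map close to a bijection is balanced. For coarse equivalences of graph spaces, being balanced is the same as $(\star)$ (Lemma \ref{LemComponents}). For finite $A\subseteq Y$, put
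\[
w_r(A)=\sum_K\min\{|K\cap A|,|K\setminus A|\},
\]
where $K$ runs over all $r$-components.

\begin{theorem}\label{ThmGeneral}
For a u.l.f.\ metric space $Y$, the following are equivalent.
\begin{enumerate}
\item Every balanced coarse equivalence from a u.l.f.\ space to $Y$ is close to a bijective coarse equivalence.
\item For every $r>0$ there are $s,C>0$ such that $w_r(A)\leq C|\partial_sA|$ for all finite $A\subseteq Y$.
\end{enumerate}
A graph space $Y$ satisfies these conditions if and only if it is an expander. If it is not an expander, then \textup{(1)} already fails for a map whose domain is a graph space.
\end{theorem}

This contains Theorem \ref{ThmSource}. It also contains the theorem of Nekrashevych and Whyte, since a non-amenable space satisfies (2) and has no finite $r$-components for large $r$.

The counterexamples in Theorem \ref{ThmGeneral} have inhomogeneous domains. Our main result says that, for homogeneous domains, there are large classes of targets for which expansion is not needed at all. Let $G$ be a group with a fixed finite generating set. A \emph{box space} of $G$ is the graph space formed by the Cayley graphs of $G/\Gamma_n$, where $(\Gamma_n)_n$ is a strictly decreasing sequence of finite index normal subgroups with trivial intersection. Recall that $G$ has \emph{type $F_m$} if it has a classifying space with finite $m$-skeleton.

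\begin{theorem}\label{ThmBox}
Suppose that $G$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $G$ is a non-elementary hyperbolic group.
\item[(b)] For some $k\geq1$, $G$ has type $F_{k+1}$ and its $\ell^2$-Betti number $b_k^{(2)}(G)$ is nonzero.
\end{enumerate}
Let $Y$ be any box space of $G$, and let $X$ be any graph space whose components are vertex-transitive. Then a coarse equivalence $f\colon X\to Y$ is close to a bijective coarse equivalence if and only if it satisfies $(\star)$.
\end{theorem}

These box spaces can be very far from expanders. For instance, some box spaces of free groups coarsely embed into Hilbert space \cite{AGS}. When both spaces come from the same group, only finitely many components can cause an obstruction.

\begin{corollary}\label{CorSame}
Let $G$ satisfy \textup{(a)} or \textup{(b)}. Every coarse equivalence between two box spaces of $G$ is close to a bijection after finitely many components are removed from each of them.
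\end{corollary}

Theorem \ref{ThmBox} also gives a converse to Theorem \ref{ThmSource} which concerns the spaces themselves, with no prescribed map.

\begin{theorem}\label{ThmDichotomy}
Let $Y$ be a box space of a group satisfying \textup{(a)} or \textup{(b)}. Consider the u.l.f.\ spaces which admit a balanced coarse equivalence to $Y$.
\begin{enumerate}
\item If $Y$ is an expander, all of them are bijectively coarsely equivalent.
\item Otherwise, they include $2^{\aleph_0}$ graph spaces $X=\bigsqcup_nX_n$, with $|X_n|=|Y_n|$ for all $n$, no two of which are bijectively coarsely equivalent.
\end{enumerate}
\end{theorem}

Some hypothesis on the group is needed. Theorems \ref{ThmBox} and \ref{ThmDichotomy} both fail for $\Z$, and Theorem \ref{ThmBox} also fails for some non-amenable groups (Example \ref{ExCycles}). We do not have a characterization of the groups for which they hold.

The closest earlier results on box spaces are the following. Khukhro and Valette \cite{KV} showed that a coarse equivalence matches almost all components. Delabie and Khukhro \cite{DK} showed that, for finitely presented groups, the matched subgroups are isomorphic. Das \cite{Das} and Alekseev and Finn-Sell \cite{AF} obtained measure equivalences from coarse equivalences, which makes Gaboriau's proportionality theorem for $\ell^2$-Betti numbers \cite{Gab} applicable. Lazarovich \cite{Laz} proved that isomorphic finite index subgroups of a non-elementary hyperbolic group have the same index. These results concern total or limiting volumes. To find a bijection, one has to compare $|f^{-1}(A)|$ with $|A|$ for every set $A$, with an error of order $|\partial A|$. In the language of Genevois and Tessera \cite{GT}, $f$ has to be quasi-one-to-one. That estimate is the content of Theorem \ref{ThmBox}. For a cohomological characterization of expanders related in spirit to Theorem \ref{ThmGeneral}, see \cite{KW}.

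\subsection{An application to uniform Roe algebras}

The uniform Roe algebra $\cstu(X)$ is the $\mathrm C^*$-algebra generated by the bounded operators on $\ell_2(X)$ whose matrices are supported within a bounded distance of the diagonal. Theorem \ref{ThmSource} was used in \cite{BBFVW} to treat the rigidity problem for these algebras in the case of expanders. Vignati \cite{Vig} has since solved that problem in general: u.l.f.\ metric spaces have isomorphic uniform Roe algebras if and only if they are bijectively coarsely equivalent (see also \cite{Kru,Zha}). Coarsely equivalent u.l.f.\ spaces have Morita equivalent uniform Roe algebras \cite{BNW}. With these two results, Theorem \ref{ThmDichotomy} translates directly into the following.

\begin{corollary}
Let $Y$ be as in Theorem \ref{ThmDichotomy}, and let $X$ range over the graph spaces with a balanced coarse equivalence to $Y$. The algebras $\cstu(X)$ are all Morita equivalent. They form one isomorphism class if $Y$ is an expander, and $2^{\aleph_0}$ classes otherwise.
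\end{corollary}

\subsection*{Outline of the paper}

In \S\ref{SecWhyte} we recall Whyte's criterion, and in \S\ref{SecGeneral} we prove Theorem \ref{ThmGeneral}. Box spaces are treated in \S\ref{SecBox}. An averaging argument reduces Theorem \ref{ThmBox} to self-maps of $Y$. In case (b), we recover the cardinality of a set from its homology, up to a boundary term. In case (a) all $\ell^2$-Betti numbers may vanish. We then count ideal triangles instead, using a finite family of them which is permuted by every automorphism of $\Gamma_n$.

\subsection*{Graph conventions}

Graphs are identified with their vertex sets, and subsets carry the restricted path metric. The letter $\Delta$ denotes a bound on the degrees. For a subset $A$ of a connected graph, the vertices within distance $s$ of both $A$ and its complement lie in $N_s(\partial A)$. Their number is therefore $O(|\partial A|)$, with a constant depending only on $s$ and $\Delta$. The boundary of the complement of $A$ has at most $\Delta|\partial A|$ points. We use both facts without comment. Implied constants never depend on $n$ or $A$.

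\section{Whyte's criterion}\label{SecWhyte}

The next lemma combines Theorems 1.1 and 7.6 of \cite{Whyte}, which are phrased in terms of uniformly finite homology. We include a direct proof for coarse equivalences. Note that any map close to a coarse equivalence is a coarse equivalence, and that coarse equivalences of u.l.f.\ spaces have fibers of bounded size.

\begin{lemma}[Whyte]\label{LemWhyte}
A coarse equivalence $f\colon X\to Y$ of u.l.f.\ spaces is close to a bijection if and only if there are $s,C>0$ such that
\begin{equation}\label{EqWhyte}
\big||f^{-1}(A)|-|A|\big|\leq C|\partial_sA|\quad\text{for all finite }A\subseteq Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a bijection within distance $s$ of $f$. Then $f^{-1}(A)\subseteq g^{-1}(N_s(A))$ and $g^{-1}(A)\subseteq f^{-1}(A)\cup f^{-1}(\partial_sA)$. This gives \eqref{EqWhyte}.

Conversely, assume \eqref{EqWhyte}. Choose $t$ with $N_t(f(X))=Y$, and let $V$ bound the size of the $t$-balls of $Y$. Let $\mu,\nu$ be the measures $A\mapsto|A|$ and $A\mapsto|f^{-1}(A)|$, in either order. Both give mass at least $1$ to each $t$-ball. Hence both give mass at least $|S|/V$ to $N_t(S)$, for every finite $S$.

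Put $u=s+2t$ and fix an integer $J\geq CV+1$. Given a finite set $A$, let $A_j=N_{ju}(A)$. On the set $N_t(\partial_sA_j)$, the distance to $A$ lies in the interval $(ju-t,(j+1)u-t]$, so these sets are pairwise disjoint. Choose $j\in\{1,\dots,J\}$ for which $b=|\partial_sA_j|$ is smallest. Then
\[
\mu(A)+\frac{(j-1)b}{V}\leq\mu(A_j)\leq\nu(A_j)+Cb\leq\nu(A_{J+1})-\frac{(J-j)b}{V}+Cb.
\]
Thus $\mu(A)\leq\nu(N_R(A))$, where $R=(J+1)u$.

Join $x\in X$ to $y\in Y$ when $d(f(x),y)\leq R$. We have shown that this locally finite bipartite graph satisfies Hall's condition on both sides. By Hall's theorem and the Schr\"oder--Bernstein argument, it has a perfect matching.
\end{proof}

We call a sequence of maps $f_n\colon X_n\to Y_n$ between connected graphs \emph{uniform} if there are $L\geq2$ and maps $\bar f_n\colon Y_n\to X_n$ such that all $f_n$ and $\bar f_n$ are $L$-Lipschitz, and all $f_n\bar f_n$ and $\bar f_nf_n$ are within distance $L$ of the identity. The first part of the next lemma is essentially \cite[Lemma 1]{KV}.

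\begin{lemma}\label{LemComponents}
Let $f\colon X\to Y$ be a coarse equivalence of graph spaces. There is a bijection $i\colon N\to M$ between cofinite subsets of $\N$ such that $f^{-1}(Y_{i(n)})=X_n$ for $n\in N$, and the restrictions $X_n\to Y_{i(n)}$ form a uniform sequence. Moreover, $f$ is balanced if and only if it satisfies $(\star)$.
\end{lemma}

\begin{proof}
The images of adjacent vertices are at a bounded distance, and $f(X_n)$ eventually avoids any given finite set. So for large $n$ the set $f(X_n)$ lies in a single component $Y_{i(n)}$, and these restrictions of $f$ have a common Lipschitz constant. The same applies to a coarse inverse. The compositions are close to the identity, so the two index maps are mutually inverse on cofinite sets. Discarding finitely many more indices gives the first assertion.

For $r\geq1$, each $r$-component of $Y$ is a finite union of graphs $Y_n$, and all but finitely many are single graphs. Suppose that $f$ is balanced with constant $r$. We may increase $r$, so assume $r\geq1$. Shrink $N$ until every $Y_{i(n)}$ is an $r$-component. Then $(\star)$ holds. Conversely, given $N$ and $M$ as in $(\star)$, choose $r\geq1$ so that one $r$-component contains all $Y_n$ with $n\notin M$ and all $f(X_n)$ with $n\notin N$. Then $f$ is balanced with constant $r$.
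\end{proof}

\section{The exact range of the counting criterion}\label{SecGeneral}

We begin with a construction that will be used twice.

\begin{lemma}\label{LemModify}
Let $Y$ be a graph space which is not an expander. There is an infinite set $I\subseteq\N$, and for $n\in I$ there are nonempty sets $A_n\subseteq Y_n$, connected graphs $Y_n'$ of uniformly bounded degree and a uniform sequence $p_n\colon Y_n'\to Y_n$, such that
\[
|Y_n'|=|Y_n|,\qquad \frac{|\partial A_n|}{|A_n|}\to0,\qquad |p_n^{-1}(A_n)|\geq\Big(1+\frac1{\Delta+1}\Big)|A_n|.
\]
\end{lemma}

\begin{proof}
Each $Y_n$ is connected. So the failure of expansion gives an infinite set $I$ and nonempty $A_n\subseteq Y_n$, for $n\in I$, with $|A_n|\leq|Y_n|/2$ and $|\partial A_n|/|A_n|\to0$. Choose greedily a set $Q_n\subseteq Y_n\setminus A_n$ of $\lceil|A_n|/(\Delta+1)\rceil$ pairwise non-adjacent vertices.

To form $Y_n'$, merge each vertex of $Q_n$ into one of its neighbors, and attach a new leaf to each of $|Q_n|$ distinct vertices of $A_n$. The degrees are at most $\Delta^2+1$. Let $p_n$ be the identity on $Y_n\setminus Q_n$, and let it send each new leaf to its neighbor. The merged sets have diameter at most $2$, so $(p_n)$ is uniform. Finally, $|p_n^{-1}(A_n)|=|A_n|+|Q_n|$.
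\end{proof}

For $S\subseteq I$, let $Y^S$ be the graph space obtained from $Y$ by replacing $Y_n$ with $Y_n'$ for all $n\in S$. The maps $p_n$, together with the identity on the other components, define a balanced coarse equivalence $Y^S\to Y$.

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
(2)$\Rightarrow$(1): Let $f$ be a balanced coarse equivalence with constant $r$, whose fibers have at most $m$ points. Write $a(A)=|f^{-1}(A)|-|A|$, so that $|a(A)|\leq m|A|$. If $K$ is a finite $r$-component, then $a(K\cap A)=-a(K\setminus A)$. If $K$ is infinite and $A$ is finite, then $|K\cap A|<|K\setminus A|$. Summing over $K$ gives $|a(A)|\leq m\,w_r(A)$. Now apply Lemma \ref{LemWhyte}.

(1)$\Rightarrow$(2): Suppose that (2) fails for $r$, and let $V$ bound the size of the $r$-balls. We choose finite sets $A_j$, $P_j\subseteq A_j$ and $Q_j\subseteq Y\setminus A_j$ recursively. At step $j$, let $F_j$ be the $r$-neighborhood of $\bigcup_{i<j}(A_i\cup Q_i)$, and choose $A_j$ with
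\[
w_r(A_j)>\big((V+1)|F_j|+Vj\big)\,|\partial_{r+j}A_j|.
\]
Since $w_r(A_j)>0$, the set $\partial_{r+j}A_j$ is nonempty. There are $w_r(A_j)$ disjoint pairs $(p,q)$, each inside one $r$-component, with $p\in A_j$ and $q\notin A_j$. Discard those which meet $F_j$. Of the rest, greedily keep a proportion of at least $1/V$ whose second entries are more than $r$ apart. Let $P_j$ and $Q_j$ be the sets of first and second entries of the pairs kept. Then
\[
|P_j|\geq|F_j|+j|\partial_{r+j}A_j|.
\]

Put $P=\bigcup_jP_j$ and $Q=\bigcup_jQ_j$. Let
\[
X=\big((Y\setminus Q)\times\{0\}\big)\cup\big(P\times\{1\}\big)\subseteq Y\times\{0,1\},
\]
with the sum metric, and let $f\colon X\to Y$ be the projection. Each $q\in Q$ has another point of $Y$ within distance $r$, and that point is not in $Q$. So $f$ is a coarse equivalence. It is balanced, because each pair lies in one $r$-component. As $Q\cap A_j\subseteq F_j$, we have
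\[
|f^{-1}(A_j)|-|A_j|\geq|P_j|-|F_j|\geq j|\partial_{r+j}A_j|>0
\]
for all $j\geq 1$. By Lemma \ref{LemWhyte}, $f$ is not close to a bijection.

Now let $Y$ be a graph space. Suppose that it is an expander. Since $w_r$ increases with $r$, it suffices to check (2) for $r\geq1$, and we take $s=r$. An $r$-component $K$ which is a single graph contributes at most $(\Delta/h)|K\cap\partial_rA|$ to $w_r(A)$. There are finitely many other $r$-components. Each is finite, and meets $\partial_rA$ whenever its contribution is nonzero. This proves (2). If $Y$ is not an expander, the sets $A_n$ of Lemma \ref{LemModify} show that the map $Y^I\to Y$ violates \eqref{EqWhyte}.
\end{proof}

\begin{example}\label{ExCycles}
Let $m=2^n$ and let $Y_n$ be the cycle $\Z/3m\Z$, so that $Y$ is a box space of $\Z$. On $Y_n$, put $f(j)=2j$ for $0\leq j<m$, and $f(j)=2m+\lfloor(j-m)/2\rfloor$ for $m\leq j<3m$. This defines a balanced coarse equivalence $Y\to Y$. The arc $\{0,\dots,2m-1\}$ has two boundary points and only $m$ preimages, so $f$ is not close to a bijection. Taking products with identity maps gives the same phenomenon for a box space of $H\times\Z$, where $H$ is any finitely generated residually finite group.

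On the other hand, every u.l.f.\ space $X$ with a balanced coarse equivalence $g\colon X\to Y$ is bijectively coarsely equivalent to this union of cycles. For large $n$, number the points of $g^{-1}(Y_n)$ from $0$ to $3m-1$ in the order of their images. Match the finitely many remaining points arbitrarily. An arc with $\ell$ vertices has between $\ell/C-1$ and $C\ell$ preimages under $g$, for a fixed $C$. Hence the resulting bijection is a coarse equivalence.
\end{example}

\section{Coarse equivalences of box spaces}\label{SecBox}

\subsection{Reduction to self-maps}

\begin{definition}
A graph space $Y$ is \emph{volume rigid} if for every uniform sequence $f_n\colon Y_n\to Y_n$ there is $C$ such that
\begin{equation}\label{EqRigid}
\big||f_n^{-1}(A)|-|A|\big|\leq C|\partial A|
\end{equation}
for all large $n$ and all $A\subseteq Y_n$.
\end{definition}

Passing to the complement of $A$ changes the sign of $|f_n^{-1}(A)|-|A|$. So it is enough to bound this difference from one side.

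\begin{proposition}\label{PropAverage}
Let $Y$ be volume rigid, and let $X$ be a graph space with vertex-transitive components. Then every balanced coarse equivalence $f\colon X\to Y$ is close to a bijection.
\end{proposition}

\begin{proof}
Use Lemma \ref{LemComponents} and relabel the components of $X$. Then $f$ restricts to a uniform sequence $f_n\colon X_n\to Y_n$, $n\geq n_0$, with $|X_n|=|Y_n|$, and the remaining finite parts of $X$ and $Y$ have the same size.

For $g\in\Aut(X_n)$, put $u_g=f_ng\bar f_n\colon Y_n\to Y_n$. Since $Y_n$ is finite and connected, $u_g$ satisfies \eqref{EqRigid} with some least constant. Choose $g_n$ for which this constant is largest. The sequence $(u_{g_n})$ is uniform. So, after increasing $n_0$, a single constant $C$ works for all $n\geq n_0$ and all $g\in\Aut(X_n)$.

Now choose $g$ uniformly at random. By transitivity, $g\bar f_n(y)$ is uniformly distributed in $X_n$ for each $y\in Y_n$. Therefore
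\[
\mathbb E\,|u_g^{-1}(A)|=|Y_n|\frac{|f_n^{-1}(A)|}{|X_n|}=|f_n^{-1}(A)|.
\]
Hence $f_n$ itself satisfies \eqref{EqRigid}. Summing over $n$ and applying Lemma \ref{LemWhyte}, we find a bijection $\bigsqcup_{n\geq n_0}X_n\to\bigsqcup_{n\geq n_0}Y_n$ close to $f$. Extend it by any bijection of the finite parts.
\end{proof}

From now on, $Y=\bigsqcup_nY_n$ is a box space of $G$, with $Y_n=G/\Gamma_n$. We give $G$ its left-invariant word metric. The length of a shortest nontrivial element of $\Gamma_n$ tends to infinity.

\subsection{Groups with a nonzero $\ell^2$-Betti number}

Fix a field $\F$ and an integer $k\geq1$. For a metric space $Z$ and $0\leq r\leq\infty$, let $C^r_j(Z)$ be the $\F$-vector space whose basis is the set of tuples $(z_0,\dots,z_j)$ of diameter at most $r$. With the usual boundary map $\dd$, these spaces form a chain complex $C^r(Z)$. For finite $Z$ and $r\leq s<\infty$, put
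\[
b_{r,s}(Z)=\rank\big(H_k(C^r(Z))\to H_k(C^s(Z))\big).
\]

\begin{lemma}\label{LemLocal}
Let $Z$ be a finite connected vertex-transitive graph, and let $A\subseteq Z$. Then
\[
b_{r,s}(A)=\frac{|A|}{|Z|}\,b_{r,s}(Z)+O(|\partial A|),
\]
with a constant depending only on $k$, $s$ and $\Delta$.
\end{lemma}

\begin{proof}
Let $T_1$ be the identity of $C^r_k$. Let $T_2\colon C^r_k\to C^r_{k-1}$ and $T_3\colon C^s_{k+1}\to C^s_k$ be the boundary maps, and let $T_4$ be $T_3$ followed by the projection onto $C^s_k/C^r_k$. Then
\begin{align*}
b_{r,s}&=\dim\ker T_2-\dim(C^r_k\cap\operatorname{im}T_3)\\
&=\rank T_1-\rank T_2-\rank T_3+\rank T_4.
\end{align*}
So it suffices to prove the estimate for the rank of each $T=T_i$. Write $T(B)$ for this map when the underlying space is $B\subseteq Z$. Up to zero rows, the matrix $T(B)$ consists of the columns of $T(Z)$ which are indexed by tuples in $B$.

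Choose a set of columns which is a basis of the column space of $T(Z)$, and move it by a uniformly random automorphism of $Z$. The result is again a basis. The expected number of its tuples with first entry in $B$ is $(|B|/|Z|)\rank T(Z)$. Only $O(|\partial B|)$ tuples have their first entry in $B$ without being contained in $B$. Hence
\[
\rank T(B)\geq\frac{|B|}{|Z|}\rank T(Z)-O(|\partial B|).
\]
Taking $B=A$ gives the lower bound. Columns indexed by tuples in $A$ and by tuples in $Z\setminus A$ have disjoint supports, so
\[
\rank T(A)+\rank T(Z\setminus A)\leq\rank T(Z).
\]
Taking $B=Z\setminus A$ now gives the upper bound.
\end{proof}

The next lemma uses the standard argument behind Brown's finiteness criterion \cite{Brown}.

\begin{lemma}\label{LemStable}
Suppose that $G$ has type $F_{k+1}$. There is $r_0$ such that every $r\geq r_0$ admits $s_0(r)\geq r$ with the following property. For each $s\geq s_0(r)$, we have $b_{r,s}(Y_n)=\dim H_k(\Gamma_n;\F)$ for all large $n$.
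\end{lemma}

\begin{proof}
The complex $C^\infty(G)$ is the standard free resolution of $\F$ over $\F G$. Let $E$ be a free resolution which is finitely generated in degrees at most $k+1$. Choose equivariant homotopy equivalences $\alpha\colon E\to C^\infty(G)$ and $\beta\colon C^\infty(G)\to E$, and an equivariant map $\eta$ with $\alpha\beta-1=\dd\eta+\eta\dd$. By finite generation, there is $r_0$ with $\alpha(E_j)\subseteq C_j^{r_0}(G)$ for $j\leq k+1$. Similarly, for $r\geq r_0$ there is $s_0=s_0(r)\geq r$ with $\eta(C^r_k(G))\subseteq C^{s_0}_{k+1}(G)$.

Let $s\geq s_0$. Suppose that $\Gamma_n$ has no nontrivial element of length at most $3s$. Then tuples of diameter at most $s$ in $Y_n$ lift isometrically to $G$, uniquely up to the action of $\Gamma_n$. So $C^r(Y_n)$ and $C^s(Y_n)$ are the $\Gamma_n$-coinvariants of $C^r(G)$ and $C^s(G)$.

Pass to coinvariants throughout, and consider the maps
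\[
H_k(C^r(Y_n))\to H_k(C^s(Y_n))\to H_k(\Gamma_n;\F).
\]
Their composition is onto, because $\alpha$ factors through $C^r$ in the relevant degrees. If the class of a cycle $z$ is in its kernel, then $\beta z$ is the boundary of some $v$. So $z=\dd(\alpha v-\eta z)$ is already a boundary in $C^s(Y_n)$. Thus the first map and the composition have the same rank.
\end{proof}

\begin{proposition}\label{PropBetti}
Suppose that $G$ has type $F_{k+1}$, and that the numbers $c_n=\dim H_k(\Gamma_n;\F)/|Y_n|$ satisfy $\liminf_nc_n>0$. Then $Y$ is volume rigid. In particular, this holds if $G$ satisfies \textup{(b)}.
\end{proposition}

\begin{proof}
Let $f_n\colon Y_n\to Y_n$ be a uniform sequence with constant $L$. Put
\[
r=r_0,\qquad s=s_0(Lr),\qquad t=\max\{Ls,\ r+2L,\ s_0(r)\}.
\]
Given $A\subseteq Y_n$, let $A'=N_L(A)$ and $B=f_n^{-1}(A')$. The fibers of $f_n$ have bounded size and $f_n(\partial B)\subseteq\partial_LA'$. So the four numbers $|A'\setminus A|$, $|B\setminus f_n^{-1}(A)|$, $|\partial A'|$ and $|\partial B|$ are all $O(|\partial A|)$.

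As $\bar f_n(A)\subseteq B$, we have maps
\[
H_k(C^r(A))\xrightarrow{\ \bar f_n\ }H_k(C^{Lr}(B))\to H_k(C^s(B))\xrightarrow{\ f_n\ }H_k(C^t(A')).
\]
The rank $\rho$ of their composition is at most $b_{Lr,s}(B)$. The prism homotopy between $f_n\bar f_n$ and the inclusion $A\to A'$ uses only tuples in $A'$ of diameter at most $r+2L$. So the composition is induced by the inclusion. The subspace $C^r_k(A)$ has codimension $O(|\partial A|)$ in $C^r_k(A')$, and hence so does its space of cycles in that of $C^r_k(A')$. It follows that
\[
b_{r,t}(A')-O(|\partial A|)\leq\rho\leq b_{Lr,s}(B).
\]
For large $n$, Lemmas \ref{LemLocal} and \ref{LemStable} turn this into $c_n|A'|\leq c_n|B|+O(|\partial A|)$. Dividing by $c_n$, we get $|A|\leq|f_n^{-1}(A)|+O(|\partial A|)$, as required.

For the last assertion, take $\F=\Q$. L\"uck's approximation theorem \cite{Luck}, applied to the finite $(k+1)$-skeleton of a classifying space, says that $c_n\to b^{(2)}_k(G)$.
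\end{proof}

\subsection{Hyperbolic groups}

We first lift maps to $G$. The isomorphism in the next lemma is due to Delabie and Khukhro \cite{DK}. We give the proof because we also need uniform constants.

\begin{lemma}\label{LemLift}
Let $G$ be finitely presented. Let $\Gamma_n'$ and $\Gamma_n$ be finite index normal subgroups whose shortest nontrivial elements have length tending to infinity, and let $f_n\colon G/\Gamma_n'\to G/\Gamma_n$ be a uniform sequence. For large $n$, the map $f_n$ lifts to a quasi-isometry $F\colon G\to G$ with constants independent of $n$. Moreover, there is an isomorphism $\varphi\colon\Gamma_n'\to\Gamma_n$ such that $F(\gamma x)=\varphi(\gamma)F(x)$ for all $\gamma\in\Gamma_n'$ and $x\in G$.
\end{lemma}

\begin{proof}
Let $L$ be the constant of the sequence, and let $\ell\geq2$ bound the lengths of the relators. Take $n$ so large that neither subgroup has a nontrivial element of length at most $4\ell L^2$.

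For $x\in G$ and a generator or inverse generator $a$, there is a unique $c(x,a)\in G$ of length at most $L$ with $f_n(xa\Gamma_n')=f_n(x\Gamma_n')c(x,a)$. The product of these elements along a relator or a backtrack lies in $\Gamma_n$ and has length at most $\ell L$. So it is trivial. Hence the rule $F(xa)=F(x)c(x,a)$ defines an $L$-Lipschitz lift of $f_n$. In the same way, $\bar f_n$ has an $L$-Lipschitz lift $\bar F$.

If two $2L^2$-Lipschitz lifts of one map agree at a vertex, they agree at its neighbors, and hence everywhere. So any two such lifts differ by a deck transformation. Applied to $F$ and $x\mapsto F(\gamma x)$, this defines the homomorphism $\varphi$. Likewise $\bar F$ defines $\bar\varphi\colon\Gamma_n\to\Gamma_n'$.

Each of $\bar f_nf_n$ and $f_n\bar f_n$ has a unique lift within distance $L$ of the identity. That lift is $(2L+1)$-Lipschitz and commutes with deck transformations. The lifts $\bar FF$ and $F\bar F$ differ from these by deck transformations. Consequently, $F$ has $L$-dense image and $d(x,x')\leq L\,d(F(x),F(x'))+2L$ for all $x,x'$. Also $\bar\varphi\varphi$ and $\varphi\bar\varphi$ are inner automorphisms, so $\varphi$ is bijective.
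\end{proof}

We use the following consequence of the theory of JSJ decompositions, which goes back to Paulin and to Sela \cite{Sela}. For the splitting see \cite[Theorem 0.1]{Bow}. For the assertion about automorphisms see \cite[\S5]{Lev}.

\begin{theorem}\label{ThmJSJ}
Let $\Gamma$ be a torsion-free one-ended hyperbolic group which is not a closed surface group. Then $\Gamma$ is the fundamental group of a finite graph of groups, possibly a single vertex, with infinite cyclic edge groups and vertex groups of three kinds: infinite cyclic groups, fundamental groups of compact surfaces of negative Euler characteristic, and certain non-elementary groups, called rigid. There is a finite index subgroup of $\Aut(\Gamma)$ whose elements agree on each rigid vertex group with some inner automorphism of $\Gamma$.
\end{theorem}

Let $G$ be non-elementary hyperbolic, and let $\Theta$ be the set of ordered triples of distinct points of its Gromov boundary. A finite index normal subgroup $\Gamma$ has the same boundary. So $\Aut(\Gamma)$ acts on $\Theta$, and conjugation by $g\in G$ acts in the same way as left multiplication by $g$. The inner automorphisms form a normal subgroup, so $\Aut(\Gamma)$ also acts on $\Gamma\backslash\Theta$.

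\begin{lemma}\label{LemOrbit}
Suppose that $G$ is non-elementary hyperbolic and that all its $\ell^2$-Betti numbers vanish. If $\Gamma$ is a torsion-free normal subgroup of finite index, then $\Aut(\Gamma)$ has a finite orbit in $\Gamma\backslash\Theta$.
\end{lemma}

\begin{proof}
We use three standard facts about $\ell^2$-Betti numbers \cite[Theorem 1.35]{LuckBook}. They are multiplied by the index on passing to a finite index subgroup. Their alternating sum is the Euler characteristic. The first one is positive for a free product of two infinite groups.

Thus $\chi(\Gamma)=0$, and $\Gamma$ is not a closed surface group. By Stallings' theorem, $\Gamma$ is one-ended. Apply Theorem \ref{ThmJSJ}. If all vertex groups were cyclic, each would be commensurable with all its conjugates, and $\Gamma$ would preserve a pair of boundary points. This is impossible. If no vertex group were rigid, there would therefore be a surface vertex. Then $\chi(\Gamma)$, which is the sum of the Euler characteristics of the vertex groups, would be negative. So there is a rigid vertex group $H$.

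Choose $\theta\in\Theta$ whose entries are attracting fixed points of elements of $H$. An automorphism which agrees on $H$ with conjugation by $\gamma\in\Gamma$ sends $\theta$ to $\gamma\theta$. Hence the stabilizer of $\Gamma\theta$ has finite index in $\Aut(\Gamma)$.
\end{proof}

We have no control over the size of this orbit. It will cancel in the proof below.

\begin{proposition}\label{PropHyp}
Every box space of a non-elementary hyperbolic group $G$ is volume rigid.
\end{proposition}

\begin{proof}
Hyperbolic groups have type $F_m$ for all $m$, and $b^{(2)}_0(G)=0$ as $G$ is infinite. By Proposition \ref{PropBetti}, we may assume that all $\ell^2$-Betti numbers of $G$ vanish. There are finitely many conjugacy classes of torsion elements in $G$, so $\Gamma_n$ is torsion-free for large $n$.

For $\theta\in\Theta$, let $Z_D(\theta)$ be the set of points of $G$ within distance $D$ of all three sides of some geodesic triangle with vertices $\theta$. We recall three standard consequences of thin triangles and the stability of quasi-geodesics (see \cite[Chapter III.H]{BH}).
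\begin{itemize}
\item There is $D$ such that $Z_D(\theta)$ is nonempty for all $\theta$. We fix such a $D$.
\item For each $D'$, the diameter of $Z_{D'}(\theta)$ is bounded independently of $\theta$.
\item A quasi-isometry $F$ of $G$ maps $Z_D(\theta)$ into $Z_{D'}(F\theta)$, where $D'\geq D$ depends only on $G$ and the constants of $F$.
\end{itemize}

Let $f_n\colon Y_n\to Y_n$ be a uniform sequence, and let $n$ be large. Take $F$ and $\varphi\in\Aut(\Gamma_n)$ from Lemma \ref{LemLift}. Since $F(\gamma)=\varphi(\gamma)F(e)$ for $\gamma\in\Gamma_n$, the maps $F$ and $\varphi$ agree on the boundary. So there is $R$, independent of $n$ and $\theta$, such that
\begin{equation}\label{EqCenters}
d(F(x),y)\leq R\quad\text{for all }x\in Z_D(\theta)\text{ and }y\in Z_D(\varphi\theta).
\end{equation}

Let $\Omega\subseteq\Gamma_n\backslash\Theta$ be a finite orbit of $\Aut(\Gamma_n)$, given by Lemma \ref{LemOrbit}. For $\omega=\Gamma_n\theta\in\Omega$, let $\mu_\omega$ be the image in $Y_n$ of the uniform probability measure on $Z_D(\theta)$. We have $Z_D(g\theta)=gZ_D(\theta)$ for $g\in G$. So $\mu_\omega$ is well defined, and $\mu_{g\omega}$ is its translate by $g$. The group $G$ permutes $\Omega$, because it acts on $\Gamma_n$ by automorphisms. Hence $\sum_\omega\mu_\omega$ is translation invariant, so it is $\kappa$ times the counting measure on $Y_n$ for some $\kappa>0$.

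Let $A\subseteq Y_n$. If $\mu_\omega(f_n^{-1}(A))>0$, then $\mu_{\varphi\omega}(N_R(A))=1$ by \eqref{EqCenters}. As $\varphi$ permutes $\Omega$, we obtain
\[
\kappa|f_n^{-1}(A)|=\sum_{\omega\in\Omega}\mu_\omega(f_n^{-1}(A))\leq\sum_{\omega\in\Omega}\mu_{\varphi\omega}(N_R(A))=\kappa|N_R(A)|.
\]
Thus $|f_n^{-1}(A)|\leq|A|+O(|\partial A|)$.
\end{proof}

\subsection{Proofs of the results on box spaces}

\begin{proof}[Proof of Theorem \ref{ThmBox}]
By Lemma \ref{LemComponents}, condition $(\star)$ says that $f$ is balanced, so it is necessary. By Propositions \ref{PropBetti} and \ref{PropHyp}, $Y$ is volume rigid. So $(\star)$ is sufficient by Proposition \ref{PropAverage}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSame}]
In both cases $G$ is finitely presented. By Lemmas \ref{LemComponents} and \ref{LemLift}, almost all components are matched, and the corresponding subgroups are isomorphic. Isomorphic finite index subgroups of $G$ have the same index. In case (a) this is \cite[Theorem A]{Laz}. In case (b) it follows from $b_k^{(2)}(\Gamma)=[G:\Gamma]\,b_k^{(2)}(G)$ and $0<b_k^{(2)}(G)<\infty$. So, after removing finitely many components, we have a balanced coarse equivalence of box spaces. Theorem \ref{ThmBox} applies to it.
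\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDichotomy}]
Part (1) follows from Theorem \ref{ThmGeneral}. For (2), take $I$, $A_n$ and $p_n$ from Lemma \ref{LemModify}. Choose $2^{\aleph_0}$ infinite subsets of $I$ with pairwise finite intersections. For each such set $S$, the graph space $Y^S$ has the same component sizes as $Y$ and a balanced coarse equivalence to $Y$.

Let $S$ and $T$ be two distinct sets of the family. Suppose that $g\colon Y^T\to Y^S$ is a bijective coarse equivalence. By Lemma \ref{LemComponents}, it maps almost every component bijectively onto a component. The numbers $|Y_n|$ are distinct, so for large $n$ it maps the $n$-th component onto the $n$-th component.

For large $n\in S\setminus T$, we therefore have a bijection $g\colon Y_n\to Y_n'$, and we put $f_n=p_ng\colon Y_n\to Y_n$. For all other $n$, let $f_n$ be the identity. This sequence is uniform. For all large $n$ in the infinite set $S\setminus T$,
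\[
|f_n^{-1}(A_n)|-|A_n|=|p_n^{-1}(A_n)|-|A_n|\geq\frac{|A_n|}{\Delta+1}.
\]
Since $|\partial A_n|/|A_n|\to0$, this contradicts the volume rigidity of $Y$.
\end{proof}

\end{document}
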